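\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\partial\bar\partial}
\newcommand{\eu}{\omega_{\rm euc}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bE}{\mathbf E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\hH}{\hat H}
\newcommand{\hs}{\hat\sigma}
\newcommand{\rr}{\mathsf r}
\newcommand{\jj}{\mathsf j}
\newcommand{\fr}{\mathfrak r}

\begin{document}
\title[Ricci expanders with unbounded curvature]{Complete gradient expanding Ricci solitons with positive Ricci curvature and unbounded curvature}
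\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complete gradient expanding Ricci soliton with $Rc\ge0$ has bounded Ricci curvature, and in dimension at most four its full curvature tensor is bounded. We show that the second statement is false in every sufficiently large dimension. For all large $N$, we construct a complete gradient expanding K\"ahler--Ricci soliton on $\C^N$ with $Rc>0$ and $\sup|Rm|=\infty$.
\end{abstract}
\maketitle

\section{Introduction}

We consider complete gradient expanding Ricci solitons $(M^d,g,f)$, normalized by
\begin{equation}\label{sol}
Rc+\nabla^2f=-\tfrac12g,
\end{equation}
whose Ricci curvature is nonnegative. Such a soliton is diffeomorphic to $\mathbb R^d$, has Euclidean volume growth \cite[Proposition 9.46]{CLN}, and has bounded scalar curvature $R$ \cite{MC}. In particular, $Rc$ is bounded. The basic problem is to what extent this controls the curvature tensor $Rm$.

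For $d\le3$ the tensor $Rm$ is determined by $Rc$. For $d=4$, Chan \cite{Chan} proved that $Rm$ is bounded, and Cao and Liu \cite{CL} improved this to $|Rm|\le C_aR^a$ for every $0\le a<1$. For $d\ge5$, the known bounds require a decay hypothesis. Adapting the work of Munteanu and Wang \cite{MW} on shrinking solitons, Cao, Liu and Xie \cite{CLX} showed that $R=O(r^{-\alpha_0})$, with $0<\alpha_0\le2$, implies $|Rm|=O(r^{-\alpha})$ for all $\alpha<\alpha_0$. Chan and Hsiao \cite{CH} obtained further estimates under quadratic decay of $Rc$. Without decay, the method of \cite{MWa} bounds $Rm$ by a polynomial in the distance $r$; see Deruelle \cite{De}. Chan and Lee \cite{ChL} constructed positively curved expanders whose curvature does not decay, but it is bounded. We know of no earlier answer to the question whether $Rc\ge0$ alone forces bounded curvature in higher dimensions.

Our main result is that it does not, even for K\"ahler solitons with strictly positive Ricci curvature.

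\begin{theorem}\label{main}
For every sufficiently large $N$, there is a complete gradient expanding K\"ahler--Ricci soliton on $\C^N$ with
\[
0<Rc\le Cg\qquad\text{and}\qquad \sup|Rm|=\infty .
\]
Consequently, $\mathbb R^d$ carries a complete gradient expanding Ricci soliton with these two properties for every sufficiently large $d$.
\end{theorem}

On the way we show that a priori curvature estimates fail for expanders with quadratic curvature decay.

\begin{theorem}\label{second}
For every sufficiently large $n$, there are complete gradient expanding K\"ahler--Ricci solitons $g_s$, $s\ge0$, on $\C^n$, all with the same soliton vector field, such that each $g_s$ has quadratic curvature decay, $0<Rc(g_s)\le C(n)g_s$, and $|Rm(g_s)|(0)\to\infty$ as $s\to\infty$. After rescaling, they converge to a complete non-flat Ricci-flat K\"ahler metric on $\C^n$.
\end{theorem}

The mechanism is the following. If curvature concentrates at infinity, then in the associated Ricci flow a Ricci-flat bubble grows with time, while $Rc\ge0$ makes all lengths decrease. A bubble with topology, such as the Eguchi--Hanson space, should not be able to do both. We use instead a non-flat Calabi--Yau metric on $\C^n$, of the kind discovered by Li \cite{Li}, Conlon--Rochon \cite{CR} and Sz\'ekelyhidi \cite{Sz}. The new fact we need is that, for large $n$, the dilations of $\C^n$ expand such a metric in every direction. This is proved in Section 3, where $1/n$ serves as a small parameter.

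In Section 4 we glue this metric into an explicit singular expander and obtain Theorem \ref{second}. The singular expander comes from the Hamiltonian $2$-form ansatz \cite{ACG}, which was applied to solitons by Apostolov--Cifarelli \cite{AC} and Cifarelli \cite{Ci}. In Section 5 we make the solitons $g_s$ appear as cross-sections along one ray of a single expander on $\C^{n+1}$. The idea of traversing a family of metrics so slowly that positive Ricci curvature survives is borrowed from Colding and Naber \cite{CN}; see \cite{DZ} for related K\"ahler examples. Here the soliton equation has to be solved exactly at the same time.

\begin{remark}
The Ricci flow generated by the soliton in Theorem \ref{main} is complete and immortal, has Euclidean volume growth and satisfies $0<Rc\le Ct^{-1}g(t)$. Its curvature is unbounded at every time.
\end{remark}

\begin{remark}
We do not compute the dimension threshold or a growth rate for $|Rm|$. The smallest dimension in which unbounded curvature occurs remains undetermined.
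\end{remark}

\section{Preliminaries}

On $\C^N$, let $E$ be the real vector field generating $p\mapsto e^\lambda p$, and let $\bE=\sum p_i\,\partial/\partial p_i$. A function is \emph{invariant} if it is preserved by $p\mapsto e^{i\theta}p$. We regard $\dd\varphi=(\varphi_{i\bar j})$, K\"ahler metrics $\omega$ and their Ricci tensors as Hermitian forms, and put $\Delta=\omega^{i\bar j}\partial_i\partial_{\bar j}$. The symbol $\approx$ denotes comparability up to constants. Define
\[
\cM_0(\varphi)=\log\det\varphi_{i\bar j},\qquad
\cM_a(\varphi)=\log\det\varphi_{i\bar j}+aE\varphi-\varphi\quad(1\le a\le2).
\]
The linearization $L$ is $\Delta$ in the first case and $\Delta+aE-1$ in the second.

\begin{lemma}\label{ident}
Let $\varphi$ be invariant, $\omega=\dd\varphi>0$ and $\cM_a(\varphi)=0$ with $a\ge1$. Put $v=aE\varphi-\varphi$. Then $Rc=\dd v$, and a constant multiple of the metric satisfies \eqref{sol} with $f=-aE\varphi$. If $Rc>0$, then $Rc\le(2a-1)N\omega$. If $a=1$, then $\mu=E\varphi+2N\ge2N$ satisfies
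\begin{equation}\label{mu}
\Delta\mu+E\mu=\mu,\quad |\partial\mu|^2=E\mu,\quad \Delta\mu=N+\Delta v,\quad Ev=2N-\Delta\mu .
\end{equation}
\end{lemma}

\begin{proof}
We have $Rc+\omega=\dd(aE\varphi)$, and the $(1,0)$-gradient of $E\varphi$ is the holomorphic field $2\bE$. Differentiating the equation along $E$ gives $\Delta E\varphi-2N+Ev=0$. This yields \eqref{mu} and $\Delta v=(2a-1)N-aEv$. Finally, $EU\ge0$ for every invariant plurisubharmonic function $U$.
\end{proof}

Some directions will have very small Ricci curvature. To measure them, we use the Hermitian form
\[
\omega^E(Y)=\min_{\lambda\in\C}\big(|\lambda|^2+|Y-\lambda\bE|_\omega^2\big).
\]
For invariant $U$ we have $\dd U(\bE,Y)=\frac12\bar Y(EU)$ and $\dd U(\bE,\bE)=\frac14E^2U$. Hence
\begin{equation}\label{hess}
\pm\dd U\le C\big(|\dd U|_\omega+|\partial EU|_\omega+|E^2U|\big)\,\omega^E .
\end{equation}

Next we record how Schauder estimates depend on the dimension. Let $\mathbb B$ be the unit ball of $\C^N$.

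\begin{lemma}\label{schauder}
Suppose $u_t-a^{ij}u_{ij}+cu=g$ on $\mathbb B\times[-1,0]$, where $c\in[0,1]$ is constant, the eigenvalues of $(a^{ij})$ lie in $[\Lambda^{-1},\Lambda]$, and $\|a^{ij}\|_{C^{k+1}}\le\Lambda$. Then
\[
\|u(\cdot,0)\|_{C^{k+2,1/2}(\frac12\mathbb B)}\le(2N\Lambda)^{C(k)}\Big(\sup|u|+\sup_t\|g(\cdot,t)\|_{C^{k,1/2}(\mathbb B)}\Big).
\]
\end{lemma}

\begin{proof}
This is the estimate of Brandt \cite{Br}; only the form of the constant needs comment. The Euclidean heat semigroup satisfies
\[
|\partial_i\partial_je^{t\Delta}g|\le Ct^{-3/4}[g]_{1/2},\qquad |\partial_e\partial_i\partial_je^{t\Delta}g|\le Ct^{-5/4}[g]_{1/2}
\]
for unit vectors $e$. Here $C$ is absolute, since at most three directions are involved. For the heat equation and compactly supported $u$, split Duhamel's integral at $t=|y-y'|^2$ to get $[u_{ij}]_{1/2}\le C\sup_t[g]_{1/2}$. The remaining steps of the usual proof are freezing coefficients on cylinders of radius $(2N\Lambda)^{-C}$, interpolation, and differentiation in space. Each costs a power of $2N\Lambda$.
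\end{proof}

Fix an integer $K$, put $K'=2K+4$, and fix complex-linear vector fields $T_1=E,T_2,\dots,T_l$, viewed as real fields. Let $\rho>0$ and $\Lambda\ge2$ be functions. A system of \emph{charts of scale $\rho$ and size $\Lambda$} for $\omega$ assigns to each $p$ a holomorphic embedding $\iota_p$ of $\mathbb B$ with $\iota_p(0)=p$, subject to the following conditions. Put
\[
\iota_p(y,t)=e^{t_1T_1}\cdots e^{t_lT_l}\iota_p(y),\qquad t\in[-1,1]^l .
\]
\begin{enumerate}
\item[$\bullet$] The matrix of $\rho(p)^{-2}\iota_p(\cdot,t)^*\omega$ has eigenvalues in $[\Lambda(p)^{-1},\Lambda(p)]$, and its $C^{K'}$ norm in $(y,t)$ is at most $\Lambda(p)$.
\item[$\bullet$] On the image of $\iota_p$, the function $\Lambda$ varies by a factor at most $2$, and $\rho$ by a factor at most $\Lambda(p)$.
\end{enumerate}
We write $|u|_k(p)$ for the $C^k$ norm of $u\circ\iota_p$ in $(y,t)$. Thus $|u|_k$ also controls derivatives along the $T_i$, however long these fields are.

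\begin{proposition}\label{pert}
There is $C=C(K,l)$ with the following property. Let $\omega=\dd\varphi$ have charts of scale $\rho$ and size $\Lambda$, with $\rho\le1$ if $a\ne0$. Let $h>0$ vary by a factor at most $\Lambda$ on each chart, and assume
\begin{equation}\label{barrier}
h\Lambda^j\to0\ \text{ at infinity},\qquad L(h\Lambda^j)\le-h\Lambda^{j-1}\rho^{-2}\qquad(0\le j\le C).
\end{equation}
\begin{enumerate}
\item[(a)] If $|g|_{K'}\le h\rho^{-2}$, then $Lu=g$ has a unique solution tending to zero at infinity, and $|u|_K\le(N\Lambda)^Ch$.
\item[(b)] Suppose $|\cM_a(\varphi)|_{K'}\le\delta h\rho^{-2}$ for a constant $\delta$ with $\delta(N\Lambda)^Ch\le\rho^2$. Then there is a unique $u$ tending to zero at infinity with $\dd(\varphi+u)>0$ and $\cM_a(\varphi+u)=0$. It satisfies $|u|_K\le(N\Lambda)^C\delta h$.
\item[(c)] Let $\Lambda$ be constant. Add to the $T_i$ further linear fields, or the derivative in a parameter on which the data depend. If the bounds on the charts, on the weights and on $g$ or $\cM_a(\varphi)$ persist with larger constants, then so does the bound on $u$.
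\end{enumerate}
\end{proposition}

\begin{proof}
Below, $\Lambda_*$ denotes a power of $N\Lambda$ with exponent depending only on $K$ and $l$. Transition maps between charts are isometries of controlled metrics, so their derivatives are bounded by $\Lambda_*$. We first work with spatial $C^{k,1/2}$ norms in the charts.

Suppose $g$ has norm at most $h\Lambda^j\rho^{-2}$. Solve Dirichlet problems on an exhaustion and use the barrier $h\Lambda^{j+1}$. This gives a solution of $Lu=g$ with $|u|\le h\Lambda^{j+1}$. It is the only one tending to zero, by the maximum principle. In a chart the equation is elliptic if $a=0$. If $a\neq0$, it is parabolic in the time variable $-t_1/(a\rho(p)^2)$. So Lemma \ref{schauder} bounds the $C^{k+2,1/2}$ norm of $u$ by $\Lambda_*h\Lambda^j$.

The equation in (b) is
\begin{equation}\label{nonlin}
Lu+\mathcal Q(\omega,\dd u)=-\cM_a(\varphi),\qquad \mathcal Q=\log\frac{(\omega+\dd u)^N}{\omega^N}-\Delta u .
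\end{equation}
If $u$ has norm at most $\Lambda_*\delta h$, then $\mathcal Q$ has norm at most $\Lambda_*(\delta h\rho^{-2})^2$, with the corresponding Lipschitz bound. For large $C$, the contraction principle gives a solution. Uniqueness follows from the maximum principle.

Let $T$ be one of the fields, and put $u_t=u\circ e^{tT}$. Since $T$ commutes with $E$, the function $u_t$ solves \eqref{nonlin} with $\omega$ and $\cM_a(\varphi)$ replaced by their pullbacks. For small $t$ it obeys the same bounds as $u$, up to $\Lambda_*$. Subtracting the two equations gives
\[
L(u_t-u)=\mathcal B*\dd(u_t-u)+O(|t|\Lambda_*\delta h\rho^{-2}),\qquad \mathcal B=O(\Lambda_*\delta h\rho^{-2}).
\]
For large $C$ the first term on the right is absorbed by the linear estimate. Hence $Tu=O(\Lambda_*\delta h)$ in $C^{k+2,1/2}$.

Now $Tu$ solves a linear equation whose coefficients and right side have one controlled derivative along each $T_i$. Repeating the difference quotient argument proves (b), and likewise (a). In (c), the bound on $\mathcal B$ comes from the original hypotheses, and only the constant in the last term changes. So the same argument applies.
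\end{proof}

The maximum principle also shows that $u$ inherits the unitary symmetries of $\varphi$, and elliptic regularity shows that $\varphi+u$ is smooth.

\emph{Convention.} Estimates in function classes are meant with a finite number of derivatives. Each step below loses a number of derivatives independent of $n$. We choose these orders first, working backwards from Section 5, and then choose $n$ large.

\section{A Calabi--Yau metric expanded by dilations}

For $x\in\C^n$, put
\[
z=\sum x_j^2,\quad H=|x|^2,\quad Z=|z|^2,\quad \theta=\frac Z{H^2}\in[0,1],\quad \hH=1+H,
\]
and let $\beta=\frac1{n-1}$, $\alpha=1-\beta$. Then $E=2H\partial_H+4Z\partial_Z$. In the Euclidean metric $\eu$ we have $|\partial H|^2=H$, $|dz|^2=4H$ and $|\langle\partial H,dz\rangle|^2=4Z$. For $\Phi=\Phi(H,Z)$ this gives $\det\Phi_{i\bar j}=\Phi_H^{n-2}J(\Phi)$, where
\begin{equation}\label{J}
\begin{split}
J(\Phi)={}&4(Z\Phi_Z)_Z\big[H\Phi_H+(H^2-Z)\Phi_{HH}\big]\\
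&+\Phi_H\big[\Phi_H+H\Phi_{HH}+4Z\Phi_{HZ}\big]-4Z(H^2-Z)\Phi_{HZ}^2 .
\end{split}
\end{equation}

Stenzel's Ricci-flat metrics \cite{St} on the quadrics $\{z=\text{const}\}$ have a potential $S$ with
\begin{equation}\label{stenzel}
4S_H^{n-2}\big[HS_H+(H^2-Z)S_{HH}\big]=1 .
\end{equation}
To fix $S$, note that $4HY+4\beta(H^2-Z)Y_H=g$ is solved by
\[
Y[g]=\frac{n-1}4\int_0^1s^{n-2}\,\frac{g(H_s,Z)}{H_s}\,ds,\qquad H_s=\big(Z+s^2(H^2-Z)\big)^{1/2}.
\]
Since $H_s\ge sH$, this operator preserves $C^k$ regularity in $\theta$ for the homogeneous functions used below, once $n$ is large compared with $k$. Differentiating under the integral shows that $H\,Y[1]=\frac14+O(1/n)$ in $C^k[0,1]$. Put $S_H=Y[1]^\beta$. Integrate $S_H(H,0)$ from $H=0$, and $S_H(H,Z)-S_H(H,0)$ from $H=\infty$. The result is
\begin{equation}\label{S}
S=H^\alpha\big(1+O(1/n)\big),
\end{equation}
where the last factor is a function of $\theta$ and the estimate holds in $C^k[0,1]$. In particular, $\dd S\approx H^{-\beta}\eu$ and $\dd\log S\ge0$.

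For a metric comparable to $\lambda_1\eu+\lambda_2\,dz\,d\bar z$ we use the following \emph{standard charts} of scale $\rho$. Where $H\le1$, they are Euclidean balls. Where $H\ge1$, choose $j_0$ with $|x_{j_0}|^2\ge H/n$. The coordinates are $x_j$, $j\neq j_0$, and $z$, rescaled by $c\rho\lambda_1^{-1/2}$ and $c\rho\lambda_2^{-1/2}$ respectively, with $c$ a fixed negative power of $n$. In Sections 3 and 4 the only field $T_i$ is $E$, unless stated otherwise.

\begin{proposition}\label{CY}
For large $n$, there is an $O(n)\times U(1)$-invariant function $\varphi_*=Z+P$ on $\C^n$ with $\cM_0(\varphi_*)=0$, such that $\omega_*=\dd\varphi_*$ satisfies:
\begin{enumerate}
\item[(i)] $\omega_*\approx\hH^{-\beta}\eu+dz\,d\bar z$ and $\dd E\varphi_*\ge\frac32\omega_*$;
\item[(ii)] in standard charts of scale $\hH^{\alpha/2}$, we have $|P|_K\le C(n)\hH^\alpha$, and $|P-S|_K\le C(n)\hH^{-\beta}$ where $H\ge1$;
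\item[(iii)] the holomorphic sectional curvature of $\partial/\partial x_1$ at $0$ is negative.
\end{enumerate}
\end{proposition}

\begin{proof}
In this proof, constants are independent of $n$. We work on $\{H\ge0,\ 0\le Z\le\hH^2\}$ and write $F=O(\delta\hH^e)$ if $|\partial_H^i\partial_Z^jF|\le C\delta\hH^{e-i-2j}$. We write $O'$ if this is asserted only for $i+j\ge1$.

Start with $P_0=S(\hH,Z)$. By \eqref{J} and \eqref{S}, $J(Z+P_0)\approx\hH^\alpha$. This quantity differs by $O(\hH^{\alpha-1})$ from $4[\hH S_H+(\hH^2-Z)S_{HH}]$, evaluated at $(\hH,Z)$. Thus \eqref{stenzel} gives $\cM_0(Z+P_0)=O(\hH^{-1})$.

Suppose that $P_j=\hH^\alpha+O'(n^{-1}\hH^\alpha)$ and $f_j=\cM_0(Z+P_j)=O(n^{-j}\hH^{-1})$. Put
\[
u_j=\frac1{n-2}\int_H^\infty(P_j)_H\,f_j\,dH,\qquad P_{j+1}=P_j+u_j .
\]
Then $u_j=O(n^{-j}\hH^{-\beta})$ and $u_j=O'(n^{-j-1}\hH^{-\beta})$. The term $(n-2)\log\Phi_H$ changes by $-f_j+O(f_j^2/n)$. By \eqref{J}, the term $\log J$ changes by $O(n^{-j-1}\hH^{-1})$. Hence $f_{j+1}=O(n^{-j-1}\hH^{-1})$, and the induction continues.

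If $F=O'(n^{-1}\hH^\alpha)$, then $EF=O(n^{-1}\hH^\alpha)$ and $\pm\dd F\le Cn^{-1}\hH^{-\beta}\eu$. Therefore, for each fixed $j$,
\begin{align*}
\dd(Z+P_j)&=dz\,d\bar z+\hH^{-\beta}(1+O(1/n))\,\eu,\\
\dd E(Z+P_j)&=4\,dz\,d\bar z+2\hH^{-\beta}(1+O(1/n))\,\eu .
\end{align*}
The standard charts of scale $\rho=\hH^{\alpha/2}$ have size $\Lambda\le C_jn^{C}$, with exponent independent of $j$. Indeed, $H/\hH(p)$ and $Z/\hH(p)^2$ have polynomially bounded derivatives in these charts. For $h=\hH^{-\beta}$ we get
\[
\Delta h=-\beta\hH^{-1-\beta}\Big(\Delta H-(1+\beta)\frac{|\partial H|^2}{\hH}\Big)\le-\beta(n-C)\hH^{-1}\le-\tfrac12h\rho^{-2}.
\]
Moreover $|f_j|_{K'}\le C_jn^{C-j}h\rho^{-2}$.

Fix $j$ large and then $n$ large. Proposition \ref{pert}(b) gives an exact solution $\varphi_*=Z+P_j+u$, where $n^{C}|u|_K/h$ is as small as we wish. This proves (i) and (ii). Since $\varphi_*$ has no cubic terms, $R_{1\bar11\bar1}(0)=-(\varphi_*)_{1\bar11\bar1}(0)=-4+O(1/n)$, which proves (iii).
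\end{proof}

From now on $n$ is fixed, and constants may depend on it.

\section{A degenerating family of expanders}

Let $\langle x\rangle=\hH^{1/2}$, and let $\cS^k$ be the class of functions with $|\partial^IF|\le C\langle x\rangle^{k-|I|}$. The aim of this section is the following precise form of Theorem \ref{second}.

\begin{proposition}\label{family}
There are invariant solutions $\varphi_s$, $s\ge0$, of $\cM_1(\varphi_s)=0$ on $\C^n$ such that $\omega_s=\dd\varphi_s$ has these properties, the first two locally uniformly in $s$:
\begin{enumerate}
\item[(i)] $\varphi_s$ and its $s$-derivatives lie in $\cS^1$, and $\omega_s\approx\langle x\rangle^{-1}\eu$;
\item[(ii)] $Rc(\omega_s)\ge c(s)\langle x\rangle^{-1}\omega_s^E$ with $c(s)>0$;
\item[(iii)] the holomorphic sectional curvature of $\partial/\partial x_1$ at $0$ tends to $-\infty$ as $s\to\infty$.
\end{enumerate}
\end{proposition}

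We first construct a model expander, then an approximate solution, and finally the exact one.

\subsection{The model}
On the quadrant $A,B\ge0$, put $a_1=2\alpha$, $a_2=4$ and $E=a_1A\partial_A+a_2B\partial_B$. Later $A$ and $B$ will be multiples of $S$ and $Z$, so this agrees with the earlier meaning of $E$. For a function $G$, let
\[
\cJ=(AG_A)_A(BG_B)_B-AB\,G_{AB}^2,\qquad v=EG-G .
\]
We write $\operatorname{Hess}$ for the Hessian in $(\log A,\log B)$, so that $\det\operatorname{Hess}G=AB\cJ$. We shall solve
\begin{equation}\label{model}
\log(G_A^{n-2}\cJ)+v=0 .
\end{equation}

For $k>0$, the function $e(y)=\int_0^1s^{n-3}e^{-ky(1-s)}ds$ has $e''>0$ and satisfies $e'+(n-2)e/y+ke=1/y$. For $b_0>0$, put
\[
b(y)=b_0\big(e(y)-e(0)+y(e(-1)-e(0))\big),\qquad \Theta(y)=y(y+1)+b(y).
\]
Then $b''>0$ and $b(-1)=b(0)=0$. The ratio $-b'(-1)/b'(0)$ tends to $1$ as $k\to0$ and to $\infty$ as $k\to\infty$. Since $a_2>a_1>1$, we can choose $k$ and $b_0$ so that $\Theta'(0)=a_1$ and $\Theta'(-1)=-a_2$. It follows that
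\begin{equation}\label{ode}
\Theta'+(n-2)\Theta/y+kb=(n-1)a_1(y+1)+a_2y,
\end{equation}
because both sides are affine and they agree at $0$ and $-1$.

For $-1<\xi<0<\zeta$, define $A,B,G$ by the following sums over $y\in\{\xi,\zeta\}$:
\[
d\log A=a_1\sum\frac{(y+1)\,dy}{\Theta(y)},\quad d\log B=a_2\sum\frac{y\,dy}{\Theta(y)},\quad dG=k\sum\frac{y(y+1)\,dy}{\Theta(y)}.
\]
Suppose $dF=k\sum M(y)\,dy/\Theta(y)$, where $M(0)=0$. The linear interpolant of $kM$ at $\xi,\zeta$ is $a_1AF_A\,(y+1)+a_2BF_B\,y$. Evaluating it at $0$, and differentiating it, we obtain in terms of divided differences
\begin{equation}\label{divided}
\begin{split}
a_1AF_A&=-k\xi\zeta\,M[\xi,0,\zeta],\\
\operatorname{Hess}F&=k(\zeta-\xi)\Big(M[\xi,\xi,\zeta]\frac{d\xi^2}{|\Theta(\xi)|}+M[\xi,\zeta,\zeta]\frac{d\zeta^2}{\Theta(\zeta)}\Big).
\end{split}
\end{equation}
For $F=G$ all these divided differences equal $1$. We find
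\[
p_1:=AG_A=-\frac{k\xi\zeta}{a_1},\qquad p_2:=BG_B=\frac{k(1+\xi)(1+\zeta)}{a_2},\qquad EG=k(1+\xi+\zeta),
\]
and $\det\operatorname{Hess}G=\text{const}\cdot|\Theta(\xi)\Theta(\zeta)|$. For $F=v$ we have $M=b$. Therefore \eqref{ode} says that the left side of \eqref{model} is constant.

The quotients $A/p_1$, $B/p_2$ and $|\Theta(\xi)\Theta(\zeta)|/(p_1p_2)$ are positive, smooth and symmetric in $(\xi,\zeta)$. Hence they are smooth in $(p_1,p_2)$, by Whitney's theorem on even functions \cite{Wh}. So $(p_1,p_2)\mapsto(A,B)$ is a proper local diffeomorphism of the closed quadrant preserving its faces, and hence a diffeomorphism. Thus $G$ is smooth up to the boundary. We choose the constants of integration so that $G=A+B+O(A^2+B^2)$; then \eqref{model} holds. We extend $G$ smoothly to slightly negative $A$.

Put $\tau=1+EG/k=2+\xi+\zeta$. Call a smooth function on the quadrant \emph{admissible} if near infinity it is a smooth function of $(\xi,1/\tau)$. The function $\Theta(y)/y^2$ is smooth in $1/y$ at infinity, and
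\[
E=\frac{\Theta(\zeta)\partial_\zeta-\Theta(\xi)\partial_\xi}{\zeta-\xi}.
\]
The defining formulas therefore give the following facts.
\begin{enumerate}
\item[$\bullet$] $A\tau^{-a_1}$ and $B\tau^{-a_2}$ are admissible, and their sum is bounded below away from the origin.
\item[$\bullet$] $\tau^{a_1-1}G_A$, $\tau^{a_2-1}G_B$ and $\tau^{a_1+a_2-2}\cJ$ are admissible and bounded below.
\item[$\bullet$] The fields $\tau^{a_1}\partial_A$, $\tau^{a_2}\partial_B$ and $\tau E$ preserve admissibility. The first two send $\log\tau$ to admissible functions, and $E\tau-\tau$ is admissible.
\end{enumerate}

\begin{lemma}\label{transplant}
Let $A=\ep^2S$ and $B=\ep^2Z$ on $\C^n\setminus\{0\}$, and put $\omega=\dd G(A,B)$. Uniformly in $\ep$,
\begin{gather}
\omega\approx\ep^2\tau^{1-a_1}H^{-\beta}\eu+\ep^2\tau^{-3}dz\,d\bar z,\qquad \dd v(A,B)\ge c\,\tau^{-1}\omega^E,\label{tr1}\\
\cM_1\big(G(A,B)+2n\log\ep\big)=\log(1+\cK\nu).\label{tr2}
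\end{gather}
Here $\tau^{a_1-a_2}\cK$ is admissible, and $\nu$ is $H^{\alpha-2}$ times a function of $\theta$ with as many derivatives as we need.
\end{lemma}

\begin{proof}
For any $F$, the form $\dd F(A,B)$ is the sum of $AF_A\,\dd\log S$ and $\operatorname{Hess}F$ evaluated on $(\partial\log A,\partial\log B)$. Since $\dd\log S\ge0$ and $\operatorname{Hess}G\approx\operatorname{diag}(A\tau^{1-a_1},B\tau^{1-a_2})$, the first assertion follows.

Write $\omega=\omega'+\omega''$, where $\omega''=k(\zeta-\xi)\partial\zeta\bar\partial\zeta/\Theta(\zeta)$. Since $b''>0$, the divided differences $b[\xi,0,\zeta]$ and $b[\xi,\xi,\zeta]$ are at least $c/\tau$, and $b[\xi,\zeta,\zeta]\ge c/\tau^2$. So \eqref{divided} gives
\[
\dd v\ge c(\tau^{-1}\omega'+\tau^{-2}\omega'').
\]
This suffices for bounded $\tau$. For large $\tau$ we have $\omega''(\bE)\approx\tau$ and $\omega'(\bE)\le C$. Choosing $\lambda$ with $\partial\zeta(Y-\lambda\bE)=0$ then gives $\omega^E\le C(\omega'+\tau^{-1}\omega'')$. This proves \eqref{tr1}.

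Where $z\ne0$, write $x=z^{1/2}x'$ with $x'$ on the quadric $\{z=1\}$, and put $y=\log|z|$. Then $S(x)=e^{\alpha y}S'$ with $S'=S(x')$, and $\partial_y=E/2$. By \eqref{stenzel}, the Monge--Amp\`ere determinant on $\C^n$ of a function $\Psi(S',y)$ is a constant times
\[
|z|^{-n}\Psi_{S'}^{n-2}\big[\Psi_{S'}\Psi_{yy}+|\partial S'|^2(\Psi_{S'S'}\Psi_{yy}-\Psi_{S'y}^2)\big].
\]
The norm is taken in Stenzel's metric, and \eqref{stenzel} gives $e^{\alpha y}|\partial S'|^2=4(H^2-Z)S_H^n$. Apply this to $G(A,B)$. Replacing $|\partial S'|^2$ by $S'$ would produce a constant times $G_A^{n-2}\cJ$. Hence the determinant is $\ep^{2n}G_A^{n-2}\cJ\,(1+\cK\nu)$, where
\[
\cK=\frac{G_{AA}\,E^2G-((EG)_A)^2}{16\cJ},\qquad \nu=\frac{4(H^2-Z)S_H^n-S}{Z}.
\]
The numerator of $\nu$ vanishes at $\theta=0$ by \eqref{stenzel}. The constant $\ep^{2n}$ is checked by taking $G=A+B$ and letting $H\to\infty$ in \eqref{J}. Now \eqref{model} gives \eqref{tr2}.
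\end{proof}

\subsection{The approximate solution}
Let $\chi$ be a cut-off function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For small $\ep>0$, put
\[
\rr=\ep^2(\hH^\alpha+Z),\qquad A=\ep^2\big(S+\chi(\rr)(P-S)\big),\qquad B=\ep^2Z .
\]
Through $A$ and $B$, we regard $\tau$ as a function on $\C^n$. Define
\[
Q=\frac{\hH}{\tau^2},\quad t=\ep^2Q^\alpha,\quad \gamma=t\tau,\quad \rho^2=\frac\gamma{1+\gamma},\quad h=\frac{\ep^2Q^{-\delta_0}}{1+\ep^2\tau},
\]
where $0<\delta_0\le\beta/2$ will be fixed later. We have $Q\ge c$, $t\le C$ and $h\rho^{-2}\le C/\tau$.

\begin{lemma}\label{approx}
There is an invariant function $\varphi^\ep$ such that, uniformly for small $\ep$, the metric $\omega=\dd\varphi^\ep\approx(\gamma/\hH)\eu+\ep^2\tau^{-3}dz\,d\bar z$ has standard charts of scale $\rho$ and bounded size, and
\[
|\cM_1(\varphi^\ep)|_{K'}\le C\ep^{\beta/3}h\rho^{-2},\qquad \dd(E-1)\varphi^\ep\ge c\,\tau^{-1}\omega^E .
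\]
\end{lemma}

\begin{proof}
We take $\varphi^\ep=\varphi^1+u^1+u^2$, where $\varphi^1=G(A,B)+2n\log\ep$ and the corrections are supported in $\{\rr\ge2\}$.

\emph{Step 1: the region $\rr\ge2$.} Here $A=\ep^2S$, $A\tau^{-a_1}\approx t$ and $B\tau^{-4}\le\ep^2Q^2$. Hence $Q\ge c/\ep$, and
\[
q:=Q^{\alpha-2}\le C\min(t,\ep),\qquad tq=\ep^2Q^{-2\beta}.
\]
Write $U=O^*(w)$ if $U$ and its iterated derivatives along
\[
H\partial_H,\qquad \ep^{-2}\tau^4\partial_Z,\qquad \tau E,\qquad \ep\partial_\ep
\]
are bounded by $Cw$. Admissible functions, functions of $\theta$, and the derivatives of $\log Q$ along these fields are all $O^*(1)$. This follows from the properties of the model, since $\ep^{-2}\tau^4H^{-2}\approx(\ep Q)^{-2}\le C$.

If $U=O^*(w)$, then its $j$-th derivatives in the metric are bounded by $Cw\gamma^{-j/2}$, and those of $EU$ by $Cw\tau^{-1}\gamma^{-j/2}$. In particular, \eqref{hess} gives
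\begin{equation}\label{star}
\pm\dd U\le Cw\gamma^{-1}\omega^E .
\end{equation}

By \eqref{tr2}, $\cM_1(\varphi^1)=\cK\nu+O^*(q^2)$, with $\cK\nu=O^*(q)$. To cancel this term, let $U_1$ be defined by
\[
(n-1)S_H^{n-2}(U_1)_H=Y[\nu],
\]
integrating from $H=\infty$. Then $U_1$ is $H^{-2\beta}$ times a function of $\theta$. The linearization of the left side of \eqref{stenzel}, applied to $U_1$, equals $\nu$. Put
\[
u^1=-(1-\chi(\rr/2))\,\ep^2G_A\cK U_1=\tau\,O^*(tq).
\]
We claim that $f^2:=\cM_1(\varphi^1+u^1)=O^*(tq)$ where $\rr\ge4$.

First, $(E-1)u^1=O^*(tq)$. Where $t\ge c$, the claim is immediate. Where $t$ is small, use \eqref{J} with $\Phi=\varphi^1$. The factor $(Z\Phi_Z)_Z$ is comparable to $\ep^2\tau^{-3}$, and $u^1$ changes it by the relative amount $O^*(tq)$. The terms in the second line of \eqref{J} are $O^*(t)$ relative to the first line, and $u^1$ changes them by $O^*(tq)$ relative to the first line. Finally, $H\partial_H$ gains a factor $t$ when it falls on $G_A$ or $\cK$. Hence $u^1$ multiplies $\Phi_H^{n-2}[H\Phi_H+(H^2-Z)\Phi_{HH}]$ by $1-\cK\nu+O^*(tq)$. Since $q\le Ct$, the claim follows.

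Next put $u^2=(1-\chi(\rr/4))\rho^2f^2$. We have $|\dd u^2|+|Eu^2|\le Ctq/(1+\gamma)$, because $1+\gamma\le C\tau$, and similarly for derivatives. So, where $\rr\ge8$,
\[
|\cM_1(\varphi^\ep)|_{K'}\le\frac{Ctq}{1+\gamma}\le\frac{C\ep^2Q^{-2\beta}}{1+\ep^2\tau}\le C\ep^\beta h .
\]

By \eqref{star}, the Hessian of $(E-1)u^1$ is bounded by $Cq\tau^{-1}\omega^E$. The same bound holds for $(E-1)u^2$. Indeed, where $\gamma\le1$, this function has chart norm at most $Ctq\rho^2$ and $tq\le q/\tau$, so \eqref{hess} applies. Where $\gamma\ge1$, it is the sum of an $O^*(tq)$ term and a term with chart norm at most $Ctq/\gamma=Cq/\tau$. As $q\le C\ep$, the lower bound \eqref{tr1} persists.

\emph{Step 2: the region $\rr\le8$.} Here $\tau\approx1$, $\rho^2\approx\ep^2\hH^\alpha$ and $h\rho^{-2}\approx\hH^{-\alpha-\delta_0}$. We make two comparisons.

Where $\rr$ is small, $A=\ep^2P$ and $G=A+B+O(A^2+B^2)$. So, in the charts,
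\[
\omega=\ep^2\omega_*+O(\rr),\qquad \dd(E-1)\varphi^\ep=\ep^2\dd(E-1)\varphi_*+O(\rr),
\]
with errors measured relative to $\ep^2\omega_*$, and $\cM_1(\varphi^\ep)=O(\rr)$. By Proposition \ref{CY}(i), the second form is at least $\omega/4$. This is where the expansion property of $\omega_*$ is used.

Where $H$ is large, $\varphi^\ep$ differs from $G(\ep^2S,\ep^2Z)+2n\log\ep$ by $O(\ep^2\hH^{-\beta})=O(\rho^2\hH^{-1})$ in the charts. This follows from Proposition \ref{CY}(ii) and the bounds on $u^1$ and $u^2$. So \eqref{tr1} persists, and \eqref{tr2} gives $\cM_1(\varphi^\ep)=O(\hH^{-1})$.

For small $\ep$ these two cases cover the region. As $\rr\le2\ep^2\hH^2$, we conclude that
\[
|\cM_1(\varphi^\ep)|_{K'}\le C\min(\ep^2\hH^2,\hH^{-1})\le C\ep^{\beta/3}\hH^{-\alpha-\beta/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{family} and Theorem \ref{second}}
We check that $h$ is a barrier for $\omega=\dd\varphi^\ep$. The form $\dd\log\hH$ is nonnegative. On $\ker\partial H\cap\ker dz$ it equals $\eu/\hH\approx\omega/\gamma$. Hence $\Delta\log\hH\ge c/\gamma$. We also have
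\[
|\partial\log\hH|^2\le C/\gamma,\quad |\Delta\tau|\le C,\quad |\partial\tau|^2\le C\tau,\quad E\tau\ge-C,\quad |E\log Q|\le C .
\]
Therefore
\[
\frac{Lh}h\le-\frac{c\delta_0-C\delta_0^2}{\gamma}-1+C\delta_0+C\ep^2\le-c'\rho^{-2},
\]
once $\delta_0$ is fixed small and $\ep$ is small.

For $\ep\le\ep_0$, Proposition \ref{pert}(b) gives an exact solution $\varphi^\ep+u$ with $|u|_K\le C\ep^{\beta/3}h$. By \eqref{hess},
\[
\pm\dd(E-1)u\le C\ep^{\beta/3}h\rho^{-2}\omega^E\le C\ep^{\beta/3}\tau^{-1}\omega^E .
\]
So Lemma \ref{approx} gives $Rc\ge c\tau^{-1}\omega^E$. Put $s=\log(\ep_0/\ep)$ and $\varphi_s=\varphi^\ep+u$.

Locally uniformly in $\ep$ we have $Q\approx\rho\approx1$ and $\tau\approx h^{-1}\approx\langle x\rangle$. The $O^*$ estimates show that $\varphi^\ep\in\cS^1$ and $\cM_1(\varphi^\ep)\in\cS^{-1}$, together with their $\ep$-derivatives. Apply Proposition \ref{pert}(c), using all linear vector fields and $\partial_\ep$. It gives $u\in\cS^{-1}$, together with its $\ep$-derivatives. This proves (i) and (ii).

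Finally, $\ep^{-2}\omega_s\to\omega_*$ locally in $C^2$, and then smoothly by elliptic regularity. So (iii) follows from Proposition \ref{CY}(iii). Property (i) gives completeness and quadratic curvature decay, and Lemma \ref{ident} gives the uniform upper bound on $Rc$. Theorem \ref{second} follows. \qed

\section{The proof of the main theorem}

Let $N=n+1$ and $p=(x,w)\in\C^n\times\C$, and write $E=E_x+E_w$. On $\C$, let $\psi$ be the rotationally symmetric solution of $\cM_1(\psi)=0$; compare \cite{Cao}. In terms of $\mu_2=E_w\psi+2$ it is given by
\[
E_w\mu_2=\mu_2-1-e^{2-\mu_2},\qquad Rc(\omega_\psi)=e^{2-\mu_2}\omega_\psi>0 .
\]
Thus $\mu_2\approx\langle w\rangle$ and $\omega_\psi\approx\langle w\rangle^{-1}dw\,d\bar w$. Put $v_s=(E_x-1)\varphi_s$ and $v_\psi=(E_w-1)\psi$. We start from the product $\varphi=\varphi_0+\psi$, $\omega=\omega_0+\omega_\psi$, and set
\[
\mu_1=E_x\varphi_0+2n\approx\langle x\rangle,\quad \mu=\mu_1+\mu_2,\quad \ell=\log\mu,\quad \sigma=\log\frac{\mu_2}{\mu_1},\quad \hs=1+\max(\sigma,0).
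\]
By \eqref{mu}, $\nu_i:=1-E\log\mu_i=\Delta\mu_i/\mu_i\approx1/\mu_i$, and $\dd\log\mu_i\ge0$. Moreover,
\begin{equation}\label{ell}
\dd\ell=\frac{\mu_1}\mu\dd\log\mu_1+\frac{\mu_2}\mu\dd\log\mu_2+\frac{\mu_1\mu_2}{\mu^2}\,\partial\sigma\bar\partial\sigma .
\end{equation}

We shall let $s$ tend to infinity with $\sigma$. The product has almost no Ricci curvature in the direction of $\sigma$, so we first create some. All functions below are invariant under rotations of $x$ and of $w$ separately.

\subsection{A change of the soliton field}
For an invariant function $F$ and a real function $\lambda$, the chain rule gives
\begin{equation}\label{chain}
\dd[F(e^\lambda p)](Y,Y)=\dd F(Y',Y')+(EF)\,\dd\lambda(Y,Y),
\end{equation}
where $Y'=e^\lambda(Y+2\partial\lambda(Y)p)$.

For small $\eta>0$, consider the diffeomorphism $\Gamma(p)=\mu(p)^\eta p$. Write $\tilde F=F\circ\Gamma^{-1}$ and $\jj=1+\eta E\ell$. Apply \eqref{chain} to $\Gamma^{-1}$, and let $\Pi$ be the resulting map $Y\mapsto Y'$. Using \eqref{chain} for both $F$ and $\ell$, we get
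\[
\dd\tilde F=\Pi^*\cH F,\qquad \cH F:=\dd F-\frac{\eta\,EF}{\jj}\,\dd\ell,\qquad \det\Pi=\mu^{-N\eta}\jj^{-1}.
\]
The fields $E_x,E_w$ on the target of $\Gamma$ correspond to
\begin{equation}\label{fields}
E_i-\eta\jj^{-1}(E_i\ell)\,E\qquad(i=x,w).
\end{equation}
The map $\Pi$ acts on their $(1,0)$-parts by the same formula. In particular, $(1+\eta)E$ corresponds to $E'=(1+\eta)\jj^{-1}E$. Hence $\cM_{1+\eta}(\tilde F)\circ\Gamma$ equals
\[
\cM'(F):=\log\det\cH F-2N\eta\ell-2\log\jj+(E'-1)F .
\]

Put $F_0=\varphi+\eta\mu-2N\eta\ell+\text{const}$. Then $EF_0=(\mu-2N)\jj$, and therefore
\begin{equation}\label{F0}
\cH F_0=\omega+\frac\eta\mu\,\partial\mu\bar\partial\mu,\qquad (E'-1)F_0=v_0+v_\psi+2N\eta\ell+\text{const}.
\end{equation}
By \eqref{mu}, $\det\cH F_0=\jj\det\omega$. For the right choice of the constant we obtain
\begin{equation}\label{F0err}
\cM'(F_0)=\log\frac{1+\eta}{\jj}=O(\eta/\mu).
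\end{equation}

\subsection{Slow variation}
Let $\cA^k$ be the class of $U\in\cS^k$ on $\C^n$ with $(E_x-k)U\in\cS^{k-1}$. These classes are compatible with products and derivatives. By Proposition \ref{family}(i) and \eqref{mu}, the coefficients of $\omega_s$ lie in $\cA^{-1}$, and
\[
E_x\varphi_s,\ \partial_s\varphi_s\in\cA^1,\qquad E_xv_s,\ \partial_sv_s\in\cA^0,\qquad E_xv_s\le n .
\]
Put $\fr=\mu_1^{-1}\omega_0^{E_x}$. By \eqref{hess}, every invariant $U\in\cA^0$ satisfies
\begin{equation}\label{fr}
\pm\dd U\le C\fr,\qquad \partial U\bar\partial U\le C\fr .
\end{equation}
Likewise $\dd\log\mu_1\le C\fr$ and $\partial\log\mu_1\,\bar\partial\log\mu_1\le C\mu_1\fr$.

The operator $L_s=\Delta_{\omega_s}+E_x-1$ is invertible on $\cA^0$, with smooth dependence on $s$. To see this, put $m_s=E_x\varphi_s+2n$. By \eqref{mu},
\begin{equation}\label{minv}
L_s(1/m_s)\le-\tfrac32\,m_s^{-1}.
\end{equation}
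So Proposition \ref{pert}(a),(c) inverts $L_s$ on $\cS^{-1}$. It remains to note that $L_s(-U)-U\in\cS^{-1}$ for $U\in\cA^0$.

Let $C(s)$ be a continuous increasing function dominating the constants in all these statements and in Proposition \ref{family}. Fix a small $\kappa_0>0$. We write $\kappa$ for a bounded multiple of $\kappa_0$, which may change from line to line. Let $0<\vartheta\le\eta\le\kappa_0$. Constants will not depend on $\eta$ or $\vartheta$.

Let $\lambda(\sigma)$ be $\vartheta$ times a fixed smooth function equal to $0$ for $\sigma\le2$ and to $\log\sigma$ for $\sigma\ge3$. Choose a nondecreasing function $s(\sigma)\to\infty$, equal to $0$ for $\sigma\le3$, such that for $\sigma\ge1$
\begin{equation}\label{slow}
C(s(\sigma))\le C(0)\sigma^{\kappa_0},\qquad C(s(\sigma))\,|s^{(j)}(\sigma)|\le\vartheta^2\sigma^{-j}\quad(j\ge1).
\end{equation}
This is possible: let $s$ pass from each integer to the next over a sufficiently long and late interval of $\log\sigma$.

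On $\{\sigma\ge1\}$, we write functions as functions of $(x,\sigma)$. Then $E$ acts as $E_x+(\nu_1-\nu_2)\partial_\sigma$. Write $U\in\cA^k_j$ if $U$ vanishes for $\sigma\le2$ and each $\partial_\sigma^iU$ is bounded in $\cA^k$ by $C\vartheta\sigma^{-j-i+\kappa}$. Put
\[
\Phi_0=\varphi_{s(\sigma)}(e^{\lambda(\sigma)}x)+2n\lambda(\sigma),\qquad V_1=(E_x-1)\Phi_0=v_{s}(e^\lambda x)-2n\lambda .
\]
For fixed $\sigma$, the function $\Phi_0$ solves $\cM_1=0$ on $\C^n$. Let $\omega_{(\sigma)}$ be its metric and $L_{(\sigma)}$ its linearized operator. Since $e^\lambda\le C\sigma^\vartheta$, all constants attached to them are at most $C\sigma^\kappa$.

\begin{lemma}\label{susp}
For small $\eta$, there is a function $F$, equal to $F_0$ for $\sigma\le2$, such that
\begin{gather}
\cM'(F)=O(\eta\hs^{-3+\kappa}/\mu_1),\label{Ferr}\\
V:=(E'-1)F=V_1+V_2+v_\psi+2N\eta\ell+\text{const},\qquad V_2\in\cA^0_1 .\label{V}
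\end{gather}
The estimate \eqref{Ferr} holds with derivatives along $\langle x\rangle\partial_x$ and $\langle w\rangle\partial_w$. For $\sigma\ge1$, the form $\cH F$ differs from $\omega_{(\sigma)}+\omega_\psi+\eta\,\partial\mu_2\bar\partial\mu_2/\mu_2$ by $O(\eta\sigma^{-1+\kappa})$ relative to $\omega$, with the same derivatives.
\end{lemma}

\begin{proof}
The derivative in $x_i$ at fixed $w$ is $\hat\partial_i=\partial_i-(\partial_i\log\mu_1)\partial_\sigma$. Consider the reduced operator
\[
\mathcal E(\Phi)=\log\det(\hat\partial_i\hat\partial_{\bar j}\Phi)+(E_x+\nu_1\partial_\sigma-1)\Phi .
\]
Since $\partial_\sigma\Phi_0\in\cA^1_1$ and $\nu_1\in\cA^{-1}$, we have $\mathcal E(\Phi_0)\in\cA^0_1$. Define
\[
\Phi_{j+1}=\Phi_j-L_{(\sigma)}^{-1}\mathcal E(\Phi_j).
\]
Each term left over in $\mathcal E(\Phi_{j+1})$ contains an additional $\sigma$-derivative or an additional factor from $\cA^0_1$. Hence $\mathcal E(\Phi_2)\in\cA^0_3$ and $\Phi_2-\Phi_0\in\cA^0_1$. Put $W=\Phi_2-\varphi_0\in\cA^1_0$, extended by zero.

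Write $\cH(F_0+W)$ in the coframe $\mu_1^{-1/2}dx_i$, $\mu_2^{1/2}\partial\log\mu_2$, and use $\mu_1/\mu_2=e^{-\sigma}$. The $x$-block is that of $\hat\partial_i\hat\partial_{\bar j}\Phi_2$ and the last diagonal entry is that of $\cH F_0$, up to $O(\eta\sigma^\kappa e^{-\sigma})$. The mixed entries are $O(\eta\sigma^\kappa e^{-\sigma/2})$. All parts of these errors that involve $W$ carry a factor $\vartheta$, and all the bounds hold in $\cA^0$ with $\sigma$-derivatives.

Next, $\nu_2$ and $(1+\eta)/\jj-1$ lie in $e^{-\sigma}\cA^{-1}$. So $E'W$ and $(E_x+\nu_1\partial_\sigma)W$ differ by an exponentially small element of $\cA^0$. It follows that
\[
U:=\cM'(F_0+W)-\cM'(F_0)
\]
differs from $\mathcal E(\Phi_2)$ by an element of $\cA^0_j$ for every $j$. Thus $U\in\cA^0_3$.

Put $F=F_0+W+U$. Both $\cH U$ and $E'U$ are $O(\vartheta\sigma^{-3+\kappa}/\mu_1)$, and the term $-F$ in $\cM'(F)$ cancels $U$. Together with \eqref{F0err}, this gives \eqref{Ferr}. Formula \eqref{V} follows from \eqref{F0}, since $(E'-1)W-(V_1-v_0)$ and $(E'-1)U$ belong to $\cA^0_1$. The description of $\cH F$ is contained in the block computation.
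\end{proof}

\begin{lemma}\label{positive}
One can fix the ratio $\vartheta/\eta$ so that, for all small $\eta$,
\[
\cH V\ge c\big(\hs^{-\kappa}\fr+Rc(\omega_\psi)+\eta\,\mathsf w(\sigma)\,\partial\sigma\bar\partial\sigma\big).
\]
Here $\mathsf w=e^\sigma$ for $\sigma\le0$ and $\mathsf w=\hs^{-2}$ for $\sigma\ge0$, and $c>0$ is independent of $\eta$.
\end{lemma}

\begin{proof}
By \eqref{V},
\[
\cH V=\dd(V_1+V_2)+Rc(\omega_\psi)+\frac\eta{\jj}\big(2N-E(V_1+V_2+v_\psi)\big)\dd\ell .
\]
Since $E(V_1+V_2+v_\psi)\le N+C\vartheta$, the last term is at least $\eta\,\dd\ell$. For $\sigma\le2$ we have $V_1+V_2=v_0$, so the lemma follows from \eqref{ell} and Proposition \ref{family}(ii).

Now let $\sigma\ge1$. For a vector $Y$ with $x$-component $Y_x$, put $\varsigma=\partial\sigma(Y)$ and $Y'=e^\lambda(Y_x+2\lambda'\varsigma x)$. By \eqref{chain},
\begin{align*}
\dd V_1(Y,Y)={}&Rc(\omega_s)(Y',Y')+2s'\operatorname{Re}\big(\bar\varsigma\,\partial(\partial_sv_s)(Y')\big)+(\partial_\sigma V_1)\,\dd\sigma(Y,Y)\\
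&+\big[\lambda''(E_xv_s-2n)+s''\partial_sv_s+s'^2\partial_s^2v_s\big]|\varsigma|^2 .
\end{align*}
We estimate the terms in turn.
\begin{enumerate}
\item[$\bullet$] For $\sigma\ge3$ we have $\lambda''(E_xv_s-2n)\ge n\vartheta\sigma^{-2}$. For $\sigma\le3$ this term is $O(\vartheta)$.
\item[$\bullet$] By \eqref{fr}, \eqref{slow} and Proposition \ref{family}(ii), the terms containing $s'$ or $s''$ explicitly are bounded by $\frac12Rc(\omega_s)(Y',Y')+C\vartheta^2\sigma^{-2}|\varsigma|^2$.
\item[$\bullet$] Since $\fr(\bE_x)\le1$, we have $Rc(\omega_s)(Y',Y')\ge c\sigma^{-\kappa}\fr(Y_x)-C\vartheta^2\sigma^{-2}|\varsigma|^2$.
\item[$\bullet$] We have $|\partial_\sigma V_1|\le C\vartheta\sigma^{-1+\kappa}$ and $\pm\dd\sigma\le C\fr+\dd\log\mu_2$.
\end{enumerate}
Similarly, \eqref{fr} and $V_2\in\cA^0_1$ give
\[
\pm\dd V_2\le C\vartheta\sigma^{-1+\kappa}\big(\fr+\dd\log\mu_2+\sigma^{-2}\partial\sigma\bar\partial\sigma\big).
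\]
For small $\vartheta$, we conclude that
\[
\dd(V_1+V_2)\ge c\sigma^{-\kappa}\fr-C\vartheta\,\dd\log\mu_2+\vartheta\big(\sigma^{-2}-C\sigma^{-3+\kappa}\big)\partial\sigma\bar\partial\sigma .
\]
The last coefficient is at least $\vartheta\sigma^{-2}/2$ outside a fixed bounded interval of $\sigma$. If $\vartheta/\eta$ is a small enough constant, then by \eqref{ell} the form $\frac12\eta\,\dd\ell$ absorbs the negative contribution on that interval, and also the term with $\dd\log\mu_2$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{main}}
We apply Proposition \ref{pert} to $\tilde F$, with $a=1+\eta$, $\rho=1$ and the fields $E,E_x$.

\emph{Charts.} At $\Gamma(p)$, use the linear coordinates $\mu(p)^{-\eta}\tilde p$, where $\tilde p$ is the variable on the target of $\Gamma$. Rescale them by small multiples of $\mu_1(p)^{1/2}$ in $x$ and $\mu_2(p)^{1/2}$ in $w$. In the metric $\omega$, the field $E$ has length $O(\mu^{1/2})$, while the covariant derivatives of positive order of $E_x^iE_w^j\ell$ are $O(\mu^{-1/2})$. Hence $\mu(p)^{-\eta}\Gamma$ and $\mu(p)^\eta\Pi$ are $O(\eta)$-close to the identity at unit scale. For the same reason, the fields \eqref{fields} have bounded covariant derivatives.

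By Lemma \ref{susp}, these are charts for $\dd\tilde F$ of size
\[
\Lambda=C\tilde\sigma^\kappa,\qquad \tilde\sigma=\sigma_0+\log(1+e^\sigma),
\]
where $\sigma_0$ is a large constant. The metric $\dd\tilde F$ is complete, because $\omega$ is asymptotically conical and $\hs\le C\log\mu$.

\emph{Barrier.} In the variable $p$, the linearized operator is $L'=\operatorname{tr}_{\cH F}\cH+E'-1$. Put $m=m_s(e^\lambda x)$. By Lemma \ref{susp}, $L'(1/m)=L_{(\sigma)}(1/m)+O(\eta/m)$. The quantities $|\partial\tilde\sigma|_\omega$, $|\cH\tilde\sigma|_\omega$ and $E'\tilde\sigma$ are bounded. So \eqref{minv} gives, for $|e|\le3$,
\[
L'(\tilde\sigma^{e}/m)\le\big(-\tfrac32+C\eta+C\hs^\kappa/\tilde\sigma\big)\tilde\sigma^e/m\le-\tilde\sigma^e/m,
\]
once $\sigma_0$ is fixed large and $\eta$ is small. Thus $h=\tilde\sigma^{-11/4}/m$ satisfies \eqref{barrier} if $\kappa_0$ was chosen small.

By \eqref{Ferr}, Proposition \ref{pert}(b) applies with $\delta=C\eta$. We obtain $u$ with
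\begin{equation}\label{u}
\cM_{1+\eta}(\tilde F+u)=0,\qquad |u|_K\le C\eta\,\hs^{-5/2-\kappa}/\mu_1 .
\end{equation}
By Lemma \ref{ident}, $\dd(\tilde F+u)$ is a complete gradient expanding K\"ahler--Ricci soliton.

\emph{Positivity.} Its Ricci form is $\Pi^*\cH V+\dd((1+\eta)Eu-u)$. The function $u$ is invariant under both rotations, and \eqref{u} controls its derivatives along $E_x$ and $E_w$. We argue as in \eqref{hess} for both fields, using \eqref{fields} and $\omega_\psi^{E_w}\le C\omega_\psi/\mu_2$. This shows that the second term is bounded by $\Pi^*$ of
\begin{equation}\label{last}
C\eta\,\hs^{-5/2}\Big(\fr+\frac{\omega_\psi}{\mu_1\mu_2}\Big).
\end{equation}
We compare this with Lemma \ref{positive}. Where $\mu_2\ge3$,
\[
\frac{\omega_\psi}{\mu_2}\le C\,\partial\log\mu_2\,\bar\partial\log\mu_2\le C\big(\partial\sigma\bar\partial\sigma+\mu_1\fr\big).
\]
The ratio $\hs^{-5/2}/(\mu_1\mathsf w)$ equals $1/\mu_2$ for $\sigma\le0$, and $\hs^{-1/2}/\mu_1$ for $\sigma\ge0$. It tends to zero uniformly as $\mu_2=\mu_1e^\sigma\to\infty$. So there is $D$, independent of $\eta$, such that \eqref{last} is at most $\frac12\cH V$ on $\{\mu_2\ge D\}$ for all small $\eta$.

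On $\{\mu_2\le D\}$ we have $Rc(\omega_\psi)\ge e^{2-D}\omega_\psi$, so the same holds there after decreasing $\eta$. Hence $Rc>0$ everywhere. Lemma \ref{ident} then bounds $Rc$ from above.

\emph{Unbounded curvature.} Consider the points $\Gamma(0,w)$ as $w\to\infty$, so that $\sigma\to\infty$. The complex hypersurface $\{\tilde w=\text{const}\}$ through such a point has vanishing second fundamental form there. Indeed, the rotations of $x$ are isometries that act with weight one on its tangent space and trivially on its normal line.

On this hypersurface, near the point and in the coordinates $\mu(p)^{-\eta}\tilde x$, the induced metric is $\omega_{(\sigma)}+O(\sigma^{-1+\kappa})$ in $C^2$. This follows from Lemma \ref{susp} and \eqref{u}, since the $x$-derivatives of $\ell$ are $O(e^{-\sigma})$ for bounded $x$. By the Gauss equation, the holomorphic sectional curvature of $\partial/\partial\tilde x_1$ at $\Gamma(0,w)$ differs from that of $\omega_{s(\sigma)}$ at $0$ by $O(\sigma^{-1+\kappa})$. Since $s(\sigma)\to\infty$, it tends to $-\infty$ by Proposition \ref{family}(iii).

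This proves the theorem in all large even dimensions. For odd dimensions, take the product with a positively curved three-dimensional expanding soliton of Bryant \cite{Bry}. \qed

\end{document}
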